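\documentclass[letterpaper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal stability of $F$ self-shrinkers]{Optimal stability of self-shrinkers to homogeneous curvature flows with a tangent cone at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a symmetric curvature function, homogeneous of degree $\alpha>0$, with $\partial_if>0$, and let $\C$ be a regular cone in $\R^{n+1}$. We determine how strongly the end of an $f$ self-shrinker is controlled by its tangent cone at infinity. If two ends lie near $\C$ outside $B_R$ and their tangent cones are $\eps$-close, with $\eps$ small, then their angular distance outside $B_r$, $r\ge2R$, is at most $\eps^{(1-\eta)\vartheta}$, where
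\[
\vartheta=\min\Big\{1,\ \frac{(\alpha+1)\log(r/R)}{\log\log(1/\eps)}\Big\}
\]
and $\eta\to0$ as $R\to\infty$. This exponent, including the constant $\alpha+1$, is optimal for every $f$ and near every asymptotically conical $f$ self-shrinker. For self-shrinkers without boundary the dependence on the cone is Lipschitz. No smallness of the nonlinearity of $f$ is assumed, and uniqueness is the case $\eps=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\C^n$ be a regular cone in $\R^{n+1}$, and let $\Sigma^n$ be a self-shrinker to the mean curvature flow (MCF) which is asymptotic to it:
\[
H+\tfrac12X\cdot N=0\ \text{ on }\Sigma,\qquad \varrho\Sigma\longrightarrow\C\ \text{ as }\varrho\searrow0 .
\]
Wang in \cite{W} proves that $\C$ determines $\Sigma$ outside a compact set, even if $\Sigma$ has a boundary. Her proof adapts the backward uniqueness argument of \cite{ESS} to the flow $\sqrt{-t}\,\Sigma$. Bernstein in \cite{B} gives an elliptic proof by means of frequency functions, and Khan in \cite{Kh} extends it to higher codimension.

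The same question arises for the flows $\partial_tX^\perp=f(\kappa_1,\dots,\kappa_n)N$ considered by Andrews in \cite{A}, where $f$ is symmetric and homogeneous and $\partial_if>0$. When $f$ has degree one, Guo in \cite{G1} proves that at most one $f$ self-shrinking end is $C^5$ asymptotic to $\C$, provided that
\begin{equation}\label{small}
\varkappa\le6^{-4}\lambda^3 .
\end{equation}
Here $\lambda$ is the ellipticity constant of $f$ along $\C$, and $\varkappa$ bounds the gradient of the linearized coefficients along $\C$. Alencar, Batista and Silva Neto in \cite{ABS} treat the higher order mean curvatures when the link of $\C$ has constant principal curvatures, and they leave general admissible links open.

These theorems compare two ends with exactly the same cone. They give no rate when the cones are merely close; for instance, the constants in \cite[Theorem 1.2]{B} depend on the solution. This paper replaces the uniqueness theorem of \cite{G1} by a stability estimate (Theorem \ref{t:stab}) and shows that the estimate is optimal (Theorem \ref{t:opt}). If the cones are at distance $\eps$, the largest possible distance between two ends at a fixed radius $r$ is, to leading order in the exponent as $\eps\to0$ and then $R\to\infty$,
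\[
\Big(\frac Rr\Big)^{(\alpha+1)\log(1/\eps)/\log\log(1/\eps)} .
\]
Here $\alpha$ is the degree of $f$, and the ends are controlled a priori outside $B_R$. The expression does not otherwise depend on $f$, on $\C$ or on $n$. Thus H\"older stability fails for ends, although Lipschitz stability holds for self-shrinkers without boundary (Theorem \ref{t:lip}). To our knowledge, these estimates are new even for the MCF. They do not require (\ref{small}), so we also obtain uniqueness without it (Corollary \ref{c:uniq}). That qualitative statement is close in spirit to the theorem of Wu and Zhang \cite{WZ} on parabolic equations in exterior domains, which likewise needs no smallness.

The rate has a simple origin. A perturbation of angular frequency $k$ decays like $|X|^{-k}$ until $|X|^{\alpha+1}$ is comparable with $k$, and then it essentially stops decaying. Its trace on the cone therefore has size about $k^{-k/(\alpha+1)}$. An exponent of order $1/\log\log(1/\eps)$ appears for a similar reason in Isakov's estimate of a scattered wave by its far field pattern \cite{I} (see also \cite{RS}). In our problem the variables cannot be separated. We use instead a monotone energy for a conjugated solution, an idea that goes back to Kato \cite{Ka} and Agmon \cite{Ag}, with a weight that follows the decay just described.

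Section 2 contains the definitions and the statements of the results.

In Section 3, we write the ends as graphs in polar coordinates and derive the equation of their deviation. The radial direction of a cone is a principal direction, so the mixed coefficients of this equation decay (see Proposition \ref{p:eq}). This is what makes (\ref{small}) unnecessary.

In Section 4, we prove the monotonicity formula (see Proposition \ref{p:mono}), integrate it to a Carleman inequality with a boundary term at infinity, and deduce the stability estimates.

In Section 5, we use the same formula to prove optimality. The examples come from an exterior Dirichlet problem and the Borsuk--Ulam theorem. Dimension counting is a familiar source of instability in inverse problems (see \cite{M,KRS}), and the Borsuk--Ulam theorem is used in a similar way for lower bounds in \cite{DHM}.

\section{Assumptions and main results}

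Throughout, $n\ge2$, and $B_r$ is the open ball of radius $r$ about the origin. The shape operator of an oriented hypersurface is $A^\#V=-D_VN$.

\begin{defn}[A regular cone]
Let $\Gamma^{n-1}\subset\mathbf S^n$ be a smooth closed embedded hypersurface with unit normal $\mathbf n$. The regular cone with link $\Gamma$ is $\C=\{\varrho\theta:\varrho>0,\ \theta\in\Gamma\}$. We normalize the volume measure of $\Gamma$ to have mass one and write $\|\cdot\|$ for the norm of $L^2(\Gamma)$.
\end{defn}

\begin{defn}[The curvature function]
Let $\Omega$ be an open set of symmetric $n\times n$ matrices which is invariant under orthogonal conjugation and positive dilations and contains the shape operators of $\C$. Let $F\in C^3(\Omega)$ be invariant under orthogonal conjugation and homogeneous of degree $\alpha>0$, with $\partial F/\partial S$ positive definite. Thus $F(S)$ is a symmetric function $f$ of the eigenvalues of $S$, and $\partial_if>0$. We set
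\[
\beta=\alpha+1 .
\]
\end{defn}

\begin{defn}[$F$ self-shrinker]
An $F$ self-shrinker is an oriented $C^2$ hypersurface $\Sigma$, possibly with boundary, on which $A^\#\in\Omega$ and
\[
F(A^\#)+\frac1\beta\,X\cdot N=0 .
\]
Equivalently, $(-t)^{1/\beta}\Sigma$ moves with normal velocity $F$. The setting of \cite{G1} is the case $\alpha=1$.
\end{defn}

To compare ends with different cones, we use graphs in the angular direction. Put $\Theta(\theta,z)=\cos z\,\theta+\sin z\,\mathbf n(\theta)$ and $Z_R=[\log R,\infty)\times\Gamma$. We give $Z_R$ the product metric, and denote its connection by $D$ and that of $\Gamma$ by $\nabla$. The \emph{graph} of a function $u$ on $Z_R$ is the hypersurface
\[
X(s,\theta)=e^s\,\Theta\big(\theta,u(s,\theta)\big),
\]
oriented so that $N\cdot\Theta_z>0$. Note that $|X|=e^s$, and that functions independent of $s$ give cones. Fix $\delta=\delta(F,\C)>0$ so small that $\Theta$ embeds $\Gamma\times[-2\delta,2\delta]$ and that the shape operator of a graph lies in $\Omega$ whenever $|u|+|Du|+|D^2u|\le2\delta$.

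\begin{defn}[Tangent cone at infinity]
We say that $\Sigma$ is $C^2$ asymptotic to $\C$ if, outside some ball, it is the graph of a function $u$ with $\|u\|_{C^2(Z_R)}\to0$ as $R\to\infty$. In other words, $\varrho\Sigma\to\C$ in $C^2_{\rm loc}(\R^{n+1}\setminus\{0\})$ as oriented hypersurfaces, with multiplicity one. More generally, let
\[
\M_R=\Big\{u\in C^4(Z_R):\ \sum_{j=0}^4|D^ju|\le\delta,\ \text{ the graph of $u$ is an $F$ self-shrinker}\Big\}.
\]
By Lemma \ref{l:pde} below, each $u\in\M_R$ has a uniform limit $u^\infty(\theta)$ as $s\to\infty$. The graph of $u^\infty$ is the tangent cone of $u$ at infinity.
\end{defn}

If $\Sigma$ is an $F$ self-shrinker $C^2$ asymptotic to $\C$, then $u\in\M_R$ for all large $R$ (see Lemma \ref{l:reg}). For $u_1,u_2\in\M_R$ and $r\ge R$, the angular distance between the two ends outside $B_r$ is
\[
d_r(u_1,u_2)=\sup_{Z_r}|u_1-u_2| .
\]
For $0<\eps<e^{-e}$ and $\rho>1$, define
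\[
\vartheta(\eps,\rho)=\min\Big\{1,\ \frac{\beta\log\rho}{\log\log(1/\eps)}\Big\}.
\]

\begin{thm}[Stability of self-shrinkers with a conical end]\label{t:stab}
Let $\eta\in(0,1)$ and $R\ge R_0(F,\C,\eta)$. There is $\eps_0=\eps_0(F,\C,\eta,R)>0$ with the following property. If $0<\eps\le\eps_0$ and $u_1,u_2\in\M_R$ satisfy $\|u_1^\infty-u_2^\infty\|\le\eps$, then
\[
d_r(u_1,u_2)\le\eps^{(1-\eta)\,\vartheta(\eps,\,r/R)}\qquad\text{for all }r\ge2R .
\]
\end{thm}

\begin{thm}[Optimality]\label{t:opt}
Let $\Sigma$ be any $F$ self-shrinker which is $C^2$ asymptotic to $\C$, with graph function $u$. Let $\eta\in(0,1)$ and $R\ge R_0(F,\C,\Sigma,\eta)$. For every sufficiently small $\eps>0$ there are $u_1,u_2\in\M_R$ such that $\sup_\Gamma|u_1^\infty-u_2^\infty|\le\eps$ and
\[
d_r(u_1,u_2)\ge\eps^{(1+\eta)\,\vartheta(\eps,\,r/R)}\qquad\text{for all }r\ge2R .
\]
Moreover, $u_1$ and $u_2$ converge to $u$ in $C^4(Z_R)$ as $\eps\to0$.
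\end{thm}

\begin{rem}
At a fixed radius, $\eps^{\vartheta}$ tends to zero faster than every power of $1/\log(1/\eps)$ and more slowly than every power of $\eps$. At the radius $r=R(\log\frac1\eps)^\tau$ it is the H\"older modulus with exponent $\min\{1,\beta\tau\}$. The two theorems identify the exponent exactly in the limit $R\to\infty$; for fixed $R$ they do so up to the factors $1\pm\eta$. Self-shrinkers to which Theorem \ref{t:opt} applies are constructed in \cite{KM,G2,ABS}.
\end{rem}

The case $\eps=0$ contains the main theorem of \cite{G1}, with (\ref{small}) removed and $C^5$ replaced by $C^2$.

\begin{cor}[Uniqueness]\label{c:uniq}
Two properly embedded $F$ self-shrinkers $\Sigma,\tilde\Sigma$ which are $C^2$ asymptotic to $\C$ coincide outside a ball. Moreover, the set $\Sigma^0$ of points near which they agree as oriented hypersurfaces satisfies $\partial\Sigma^0\subseteq\partial\Sigma\cup\partial\tilde\Sigma$.
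\end{cor}

It is also enough to compare the cones over a small part of the link.

\begin{cor}[Partial data]\label{c:part}
Let $\Gamma'\subset\Gamma$ be an open set meeting every component of $\Gamma$, and let $R\ge R_0(F,\C)$. There are $c,\eps_0>0$ such that, if $0<\eps\le\eps_0$ and $u_1,u_2\in\M_R$ satisfy $\|u_1^\infty-u_2^\infty\|_{L^2(\Gamma')}\le\eps$, then $d_r(u_1,u_2)\le\eps^{c\,\vartheta(\eps,\,r/R)}$ for all $r\ge2R$.
\end{cor}

Finally, the loss in Theorem \ref{t:opt} is due to the presence of a boundary.

\begin{thm}[Self-shrinkers without boundary]\label{t:lip}
Let $\Sigma$ be a properly embedded $F$ self-shrinker, with no boundary and no compact component, which is $C^2$ asymptotic to $\C$. For each large $R$ there is $C<\infty$ with the following property. Let $\Sigma_1,\Sigma_2$ be $F$ self-shrinkers without boundary which are sufficiently $C^4$ close to $\Sigma$ in $B_{2R}$, and whose parts outside $B_R$ are the graphs of $u_1,u_2\in\M_R$. Then
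\[
\operatorname{dist}(X,\Sigma_2)\le C(1+|X|)\,\|u_1^\infty-u_2^\infty\|\qquad\text{for all }X\in\Sigma_1 .
\]
\end{thm}

\section{Deviation between two $F$ self-shrinkers with nearby tangent cones}

From now on we write
\[
s_0=\log R,\qquad m=m(s)=e^{\beta s},\qquad Ju=(u,Du,D^2u).
\]
Unless stated otherwise, $C$ and the constants in $O(\cdot)$ depend only on $F$ and $\C$, and $R$ is assumed to exceed a constant of the same kind. The indices $i,j$ refer to directions tangent to $\Gamma$. We use the standard $L^p$ and Schauder estimates for elliptic and parabolic equations, as found in \cite{GT,L}.

\begin{lem}\label{l:pde}
The graph of a function $u$ with $|Ju|\le2\delta$ is an $F$ self-shrinker if and only if
\begin{equation}\label{pde}
m\,u_s=\F(\theta,Ju).
\end{equation}
Here $\F$ is a $C^3$ function independent of $s$, and $\dot\F=\partial\F/\partial(D^2u)$ is uniformly positive. Moreover,
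\begin{equation}\label{mixed}
\dot\F^{si}=0\quad\text{whenever }u_s=0\text{ and }Du_s=0 .
\end{equation}
Every $u\in\M_R$ satisfies
\begin{equation}\label{us}
|u_s|+|Du_s|+|D^2u_s|\le C/m .
\end{equation}
\end{lem}

\begin{proof}
Let $\xi=N\cdot\Theta_z>0$. Since $X_s=X+e^su_s\Theta_z$ is tangent, $X\cdot N=-e^s\xi u_s$. The induced metric is $e^{2s}G$ and the second fundamental form is $e^s\mathbf A$, where $\mathbf A=\xi D^2u+\mathbf B$ and $\xi,G,\mathbf B$ are smooth functions of $(\theta,u,Du)$. By homogeneity, the self-shrinker equation is (\ref{pde}) with
\[
\F=\beta\,\xi^{-1}F\big(G^{-1/2}\mathbf A\,G^{-1/2}\big).
\]
The uniform positivity of $\dot\F$ follows from that of $\partial F/\partial S$ on compact sets.

If $u_s=0$ and $Du_s=0$ at a point, then $X_s=X$ and $X_{si}=X_i$ there, so $G_{si}=\mathbf A_{si}=0$. The reflection $\partial_s\mapsto-\partial_s$ is then an isometry of $G$. Hence $F$ is an even function of the vector $(\mathbf A_{si})_i$ when the other entries are fixed, which gives (\ref{mixed}). For (\ref{us}), differentiate $u_s=m^{-1}\F(\theta,Ju)$ twice and use the $C^4$ bound on $u$.
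\end{proof}

Fix $u_1,u_2\in\M_R$ and define the \emph{deviation} $w=u_2-u_1$, with $w^\infty=u_2^\infty-u_1^\infty$. Subtracting the two equations (\ref{pde}) gives
\begin{equation}\label{lin}
\Lop w\equiv\langle a,D^2w\rangle+\langle b,Dw\rangle+cw-m\,w_s=0,
\end{equation}
where
\[
a=\int_0^1\dot\F\big(\theta,(1-\tau)Ju_1+\tau Ju_2\big)\,d\tau
\]
and $b,c$ are the corresponding averages of the other derivatives of $\F$. All three are bounded in $C^1$, and $a$ is uniformly positive. Put
\[
\mu=\frac1{a^{ss}},\qquad B^i=\mu\,a^{si},\qquad\ba^{ij}=\mu\,a^{ij}-B^iB^j,\qquad\D=\nabla_i(\ba^{ij}\nabla_j\,\cdot\,).
\]
For a function $g$ on $Z_R$ we write
\[
g'=\partial_sg+B^i\nabla_ig,\qquad\ba[g]=\int_\Gamma\ba^{ij}\nabla_ig\,\nabla_jg .
\]
For functions of $s$ alone, the prime is the ordinary derivative.

\begin{prop}\label{p:eq}
There is $\mu_0=\mu_0(F,\C)\in(0,1]$ such that $\mu$ and the eigenvalues of $\ba$ lie in $[\mu_0,\mu_0^{-1}]$. Also,
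\begin{equation}\label{coef}
|D\ba|+|D\mu|\le C,\qquad|B|+|DB|+|\partial_s\ba|+|\mu'|\le C/m .
\end{equation}
The deviation satisfies
\begin{equation}\label{normal}
w''+\D w-m\mu\,w'=O\big(|w'|+|\nabla w|+|w|\big).
\end{equation}
For $g\in C^1$ and $v\in C^2$ we have
\begin{equation}\label{diff}
\frac d{ds}\int_\Gamma g=\int_\Gamma g'+O(m^{-1})\int_\Gamma|g|,\qquad\frac d{ds}\ba[v]=-2\int_\Gamma v'\,\D v+O(m^{-1})\,\ba[v].
\end{equation}
\end{prop}

\begin{proof}
The tensor $\ba$ is a Schur complement of $\mu a$, so it is uniformly positive. As $\F$ does not depend on $s$, (\ref{us}) gives
\begin{equation}\label{as}
|\partial_sa|\le C/m .
\end{equation}
The function $\dot\F^{si}$ is $C^2$. By (\ref{mixed}) and Taylor's formula, it is a linear combination of $u_s$ and the components of $Du_s$ with coefficients that are $C^1$ functions of $(\theta,Ju)$. The convex combinations of $u_1$ and $u_2$ satisfy (\ref{us}), so $|a^{si}|+|Da^{si}|\le C/m$. This proves (\ref{coef}).

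Expanding $w''$ and using (\ref{coef}), we get
\[
\mu\langle a,D^2w\rangle=w''+\D w+O(|\nabla w|),\qquad m\,w_s=m\,w'+O(|\nabla w|).
\]
Thus (\ref{normal}) is (\ref{lin}) multiplied by $\mu$. The first formula in (\ref{diff}) follows from $\int_\Gamma B^i\nabla_ig=-\int_\Gamma g\,\nabla_iB^i$. For the second, apply the first to $g=\ba^{ij}\nabla_iv\nabla_jv$, note that $g'=2\ba^{ij}\nabla_iv\nabla_jv'+O(m^{-1})|\nabla v|^2$, and integrate by parts.
\end{proof}

\begin{lem}\label{l:max}
If $r\ge R$ and $g\in C^2(Z_r)$ is bounded, then
\begin{equation}\label{max}
\sup_{Z_r}|g|\le2\Big(\sup_\Gamma|g(\log r,\cdot)|+\sup_{Z_r}|\Lop g|\Big).
\end{equation}
If $k\ge C$, $s\ge s_0+1/k$ and $m(s)\le k$, then at $x=(s,\theta)$ the deviation satisfies
\begin{equation}\label{loc}
|w(x)|+k^{-1}|Dw(x)|\le Ck^{n/2}\|w\|_{L^2(B_{1/k}(x))}\le C\sup_{B_{1/k}(x)}|w| .
\end{equation}
\end{lem}

\begin{proof}
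Let $\chi=2-K_0/m$. Where $m\ge K_0$, we have $1\le\chi\le2$ and $\Lop\chi\le C-\beta K_0$. Choose $K_0$ so that $\Lop\chi\le-1$. Since $R$ is large, also $\Lop s\le C+Cs-m\le0$. The positive supersolution $\chi$ yields the maximum principle for $\Lop$ on finite cylinders. Let $M$ be the expression in parentheses in (\ref{max}). Compare $\pm g$ with $M\chi+\tau s$ and let $\tau\searrow0$ to get (\ref{max}).

After $B_{1/k}(x)$ is dilated by the factor $k$, equation (\ref{lin}) has Lipschitz leading coefficients and bounded lower order coefficients, uniformly in $k$. So (\ref{loc}) is the usual interior estimate.
\end{proof}

As in \cite{CS}, Schauder estimates which are uniform along the end come from the self-similar flow. For a function $g$ on $Z_R$, put
\[
\hat g(\sigma,\theta,t)=g\big(\sigma-\beta^{-1}\log(-t),\theta\big),\qquad Q_j=(-j,j)\times\Gamma\times(-jT,0)\quad(j=1,2),
\]
where $T=\frac12e^{-\beta(s_0+3)}$. Then $\hat g$ is defined on $Q_2$, and
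\begin{equation}\label{hat}
\widehat{Dg}=D\hat g,\qquad\widehat{m\,g_s}=\beta e^{\beta\sigma}\partial_t\hat g .
\end{equation}
Hence (\ref{pde}) and (\ref{lin}) become uniformly parabolic equations on $Q_2$. Let $\gamma=1/2$, and for $j=0,2,4$ let $\mathcal X_j$ be the Banach space of functions on $Z_R$ with finite norm
\[
\|g\|_{\mathcal X_j}=\|g\|_{C^{j,\gamma}([s_0,s_0+10]\times\Gamma)}+\|\hat g\|_{C^{j+\gamma,(j+\gamma)/2}(Q_1)} .
\]
Each time slice of $\hat g$ is a translate of $g$, so this norm controls $\|g\|_{C^{j,\gamma}(Z_R)}$. It also controls the parabolic H\"older norm of $\hat g$ on $Q_2$, with a constant depending on $R$. Indeed, the identity $\hat g(\sigma+\tau,\theta,e^{\beta\tau}t)=\hat g(\sigma,\theta,t)$ moves the points of $Q_2$ with $-t\le e^{-2\beta}T/2$ into $Q_1$, and the remaining points correspond to $s\le s_0+9$.

\begin{lem}\label{l:reg}
Let $u$ be the graph function of an $F$ self-shrinker which is $C^2$ asymptotic to $\C$. Then $u\in\mathcal X_4$ for all large $R$, and $\|u\|_{C^4(Z_R)}\to0$ as $R\to\infty$.
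\end{lem}

\begin{proof}
Fix $p>2(n+2)$. In local coordinates on $Q_2$, the spatial difference quotients of $\hat u$ solve linear parabolic equations with bounded right-hand sides. If $R$ is large, the leading coefficients are as close as we like, uniformly, to the continuous tensor $\beta^{-1}e^{-\beta\sigma}\dot\F(\theta,0)$. The interior $L^p$ estimate, which holds up to $t=0$, gives $D\hat u\in W^{2,1}_p$ on smaller cylinders. Hence $D^2\hat u\in C^{\gamma,\gamma/2}$ there. Since $\F\in C^3$, the Schauder estimates for the first and second spatial derivatives give $\hat u\in C^{4+\gamma,2+\gamma/2}(Q_1)$. The same argument for the elliptic equation (\ref{pde}) handles $[s_0,s_0+10]\times\Gamma$, as $u$ is defined beyond this set. So $u\in\mathcal X_4$. The last assertion follows by interpolating between the $C^{4,\gamma}$ bound on one fixed $Z_R$ and the decay of $u$ in $C^2$.
\end{proof}

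\section{Carleman's inequality and stability of $F$ self-shrinkers with a tangent cone at infinity}

We keep the notation of Section 3. Let $K=K(F,\C)$ be a constant to be fixed in Proposition \ref{p:mono}, and assume that $R^\beta\ge\max\{K,\mu_0^{-1}\}$. For $k\ge1$, let $q=q(s)$ be the positive root of
\begin{equation}\label{q}
q^2+\mu_0\,m\,q=k^2 .
\end{equation}
Define
\[
p=e^{-K/m}q,\qquad\phi(s)=\int_{s_0}^sp,\qquad V=p^2+m\mu\,p .
\]
We write $p_k,\phi_k,V_k$ when the parameter matters.

\begin{lem}\label{l:weight}
With constants $C,C_1$ independent of $K$ and $k$, we have
\begin{equation}\label{V}
0<p\le k,\qquad|p'|\le\beta p,\qquad e^{-2K/m}k^2\le V\le Ck^2,\qquad V'\ge\frac{\beta K-C_1}m\,V,
\end{equation}
and
\begin{equation}\label{phi}
e^{-K/R^\beta}k(s-s_0)-m(s)\le\phi(s)\le k(s-s_0),\qquad\phi(\infty)\le\frac k\beta(1+\log k).
\end{equation}
\end{lem}

\begin{proof}
From (\ref{q}) we get $k-\mu_0m/2\le q\le\min\{k,k^2/(\mu_0m)\}$. Integrating these bounds gives (\ref{phi}); for the last inequality, split the integral where $\mu_0m=k$. Differentiating (\ref{q}), we find
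\[
\frac{q'}q=-\frac{\beta\mu_0m}{2q+\mu_0m}\in[-\beta,0],\qquad(mq)'\ge0,\qquad(q^2)'=-\mu_0(mq)' .
\]
Let $\rho=e^{-K/m}\le1$, so that $\rho'/\rho=\beta K/m\in[0,\beta]$. The first three assertions in (\ref{V}) follow. For the last one, write $V=\rho^2q^2+\rho\mu mq$ and compute
\[
V'=\frac{\beta K}m\big(2\rho^2q^2+\rho\mu mq\big)+\rho(\mu-\rho\mu_0)(mq)'+\rho mq\,\mu' .
\]
The first term is at least $\beta KV/m$, the second is nonnegative, and the third is at least $-C_1V/m$ by (\ref{coef}).
\end{proof}

Set $v=e^{\phi}w$ and
\[
y_k(s)=\|v'\|^2+\int_\Gamma Vv^2-\ba[v].
\]

\begin{prop}[Monotonicity formula]\label{p:mono}
There are constants $K,C_0$, depending only on $F$ and $\C$, such that for every $k\ge1$ the function $Y_k=e^{C_0/(\beta m)}y_k$ satisfies
\begin{equation}\label{mono}
Y_k'\ge e^{-2}k^2\,m^{-1}e^{2\phi_k}\|w\|^2\qquad\text{on }[s_0,\infty).
\end{equation}
Moreover,
\begin{equation}\label{ends}
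-Y_k(s_0)\le C\|\nabla w(s_0)\|^2,\qquad Y_k(s)\le Ck^2e^{2\phi_k(\infty)}\|w^\infty\|^2\quad\text{for all }s\ge s_0 .
\end{equation}
\end{prop}

\begin{proof}
By (\ref{normal}) and $|p'|\le\beta p$,
\[
v''+\D v+Vv=(2p+m\mu)v'+g,\qquad|g|\le C\big(|v'|+|\nabla v|+(1+p)|v|\big).
\]
Let $P=\|v'\|^2+\int_\Gamma Vv^2+\ba[v]$. Since $V\ge p^2$ and $V\ge e^{-2}$, we have $\|g\|^2\le CP$. By (\ref{diff}),
\begin{align*}
y_k'&=2\int_\Gamma v'\big(v''+\D v+Vv\big)+\int_\Gamma V'v^2+O(P/m)\\
&=2\int_\Gamma(2p+m\mu)(v')^2+2\int_\Gamma gv'+\int_\Gamma V'v^2+O(P/m).
\end{align*}
Using $2|gv'|\le\mu_0m(v')^2+g^2/(\mu_0m)$, we obtain
\[
y_k'\ge\mu_0m\|v'\|^2+\int_\Gamma V'v^2-\frac{C_0}mP,
\]
where $C_0$ does not depend on $K$ or $k$. Now $P=2\|v'\|^2+2\int_\Gamma Vv^2-y_k$. Together with (\ref{V}), this gives
\[
y_k'-\frac{C_0}my_k\ge\Big(\mu_0m-\frac{2C_0}m\Big)\|v'\|^2+\frac{\beta K-C_1-2C_0}m\int_\Gamma Vv^2 .
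\]
Fix $K$ so that $\beta K-C_1-2C_0\ge1$, and take $R$ so large that $\mu_0R^{2\beta}\ge2C_0$. Multiplying by $e^{C_0/(\beta m)}\ge1$ proves (\ref{mono}).

The first estimate in (\ref{ends}) holds because $\phi(s_0)=0$. As $s\to\infty$, we have $p\to0$, and $w'\to0$ uniformly by (\ref{us}) and (\ref{coef}). Since $\phi(\infty)<\infty$, it follows that $v'=e^\phi(w'+pw)\to0$. So the second estimate holds for the limit of $Y_k$, and hence for every $s$ by monotonicity.
\end{proof}

Integrating (\ref{mono}) and using (\ref{ends}), we arrive at the following.

\begin{prop}[Carleman's inequality]\label{p:carl}
For every $k\ge1$,
\begin{equation}\label{carl}
\int_{s_0}^\infty m^{-1}e^{2\phi_k}\|w\|^2\,ds\le C\Big(k^{-2}\|\nabla w(s_0)\|^2+e^{2\phi_k(\infty)}\|w^\infty\|^2\Big).
\end{equation}
\end{prop}

We record how such a bound becomes pointwise. Suppose that $k$ is large, $s\ge s_0+1/k$ and $m(s)\le k$. On $[s-1/k,s+1/k]$ we have $m\le Ck$ and $|\phi_k-\phi_k(s)|\le1$. Hence (\ref{loc}) and (\ref{max}) show that
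\begin{equation}\label{point}
\int_{s-1/k}^{s+1/k}m^{-1}e^{2\phi_k}\|w\|^2\le C\quad\Longrightarrow\quad\sup_{[s,\infty)\times\Gamma}|w|\le k^{C}e^{-\phi_k(s)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:stab}]
Take $R_0$ so large that $e^{-K/R_0^\beta}\ge1-\eta/2$. Let
\[
\ell=\log\frac1\eps,\qquad k=\frac{\beta\ell}{\log\ell},\qquad r_*=\Big(\frac k{\log k}\Big)^{1/\beta}.
\]
Below, $o(1)$ tends to zero as $\eps\to0$, uniformly in $r$ and in the pair $u_1,u_2$. For small $\eps$ we have $1+\log k\le\log\ell$, so $\phi_k(\infty)\le\ell$ by (\ref{phi}). The right side of (\ref{carl}) is therefore at most $C$.

If $2R\le r\le r_*$, then (\ref{point}) and (\ref{phi}) give
\[
\log\frac1{d_r}\ge\Big(1-\frac\eta2\Big)k\log\frac rR-\frac k{\log k}-C\log k\ge\Big(1-\frac\eta2-o(1)\Big)k\log\frac rR .
\]
Since $k\log(r/R)\ge\ell\,\vartheta(\eps,r/R)$, the theorem follows in this range. If $r>r_*$, use $d_r\le d_{r_*}$, $k\log(r_*/R)=(1-o(1))\ell$ and $\vartheta\le1$.
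\end{proof}

We will use the unique continuation theorem of \cite{AKS} in the following form. Consider a linear second order elliptic equation on a connected manifold, with locally Lipschitz leading coefficients and locally bounded lower order coefficients. A $C^2$ solution which vanishes on a nonempty open set vanishes identically.

\begin{proof}[Proof of Corollary \ref{c:uniq}]
By Lemma \ref{l:reg}, the two graph functions lie in $\M_R$ for large $R$, and $w^\infty=0$. Since $\phi_k\ge0$, letting $k\to\infty$ in (\ref{carl}) gives $w=0$ on $Z_R$.

Suppose $\hat X\in\partial\Sigma^0\setminus(\partial\Sigma\cup\partial\tilde\Sigma)$. Near $\hat X$, both hypersurfaces are graphs over their common tangent plane, with the same orientation and the same $2$-jet at $\hat X$. They are $C^4$ by elliptic regularity. On a small ball, the difference of the graph functions solves a linear elliptic equation with Lipschitz coefficients, and it vanishes on a nonempty open subset. So it vanishes on the ball. Then $\hat X\in\Sigma^0$, a contradiction.
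\end{proof}

\begin{proof}[Proof of Corollary \ref{c:part}]
We use the two-sphere one-cylinder inequality \cite[Theorem 2]{EFV}. Suppose that $|\partial_th-\partial_i(g^{ij}\partial_jh)|\le M(|h|+|\partial h|)$ on $Q=B^n_4\times[-16,0]$, where $g^{ij}$ is symmetric, uniformly elliptic and Lipschitz. Then
\[
\|h(\cdot,0)\|_{L^2(B^n_1)}\le C\|h(\cdot,0)\|_{L^2(B^n_{1/2})}^{\tau}\|h\|_{L^2(Q)}^{1-\tau},
\]
where $C$ and $\tau\in(0,1)$ depend only on $n$, $M$ and the bounds on $g^{ij}$.

By (\ref{hat}), (\ref{us}) and (\ref{as}), the functions $\hat a$ and $J\hat w$ are Lipschitz on $Q_2$, and so they extend to $t=0$. Also $|\hat w|\le2\delta$ and $\hat w(\sigma,\theta,0)=w^\infty(\theta)$. Thus the inequality applies to $\hat w$, after rescaling, on small coordinate balls. Iterating it along finitely many chains of balls that start in $(-1,1)\times\Gamma'$ gives
\[
\|w^\infty\|\le C\|w^\infty\|_{L^2(\Gamma')}^{2\tau'},
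\]
with $C$ and $\tau'\in(0,\frac12)$ depending also on $R$ and $\Gamma'$. For small $\eps$ the right side is at most $\eps^{\tau'}$. Apply Theorem \ref{t:stab} with $\eta=1/2$, and note that $\vartheta(\eps^{\tau'},\rho)\ge\vartheta(\eps,\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lip}]
Take $R$ so large that $\Sigma\setminus B_R$ is the graph of some $u\in\M_R$. By a partition of unity, choose a smooth vector field near $\Sigma$ which is transverse to $\Sigma$ and equals $e^s\Theta_z$ on $\{s\ge s_0,\ |z|<2\delta\}$. Write $\Sigma_1$ and $\Sigma_2$ as graphs over $\Sigma$ along its flow lines, and let $w$ be the difference of the two graph functions. Outside $B_R$ this is the deviation $u_2-u_1$. It suffices to prove $\sup_\Sigma|w|\le C\|w^\infty\|$.

If this fails, there are pairs converging to $\Sigma$ in $C^4$ on $B_{2R}$ whose differences $w_j$, after multiplication by constants, satisfy $\sup_\Sigma|w_j|=1$ and $\|w_j^\infty\|\to0$. By (\ref{max}), $\sup_{\Sigma\cap\bar B_R}|w_j|\ge1/2$. Each $w_j$ solves a linear elliptic equation on $\Sigma\cap B_{2R}$, and the coefficients converge in $C^1_{\rm loc}$ to those of the linearization at $\Sigma$. By Schauder estimates, a subsequence converges in $C^2_{\rm loc}(\Sigma\cap B_{2R})$ to a solution $\bar w\not\equiv0$ of the linearized equation.

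Inequality (\ref{carl}) is homogeneous in $w$, so it applies to $w_j$. Letting $j\to\infty$ with $k$ fixed, we get
\[
\int_{s_0}^{s_0+\log2}m^{-1}\|\bar w\|^2\,ds\le Ck^{-2}\|\nabla\bar w(s_0)\|^2 .
\]
Letting $k\to\infty$ shows that $\bar w=0$ on $\Sigma\cap(B_{2R}\setminus\bar B_R)$. This set meets every component of $\Sigma\cap B_{2R}$, because $\Sigma$ has no boundary and no compact component. Unique continuation gives $\bar w\equiv0$, a contradiction.
\end{proof}

\section{Optimality of the stability estimate}

Let $\Sigma$ and $u$ be as in Theorem \ref{t:opt}. It suffices to treat $0<\eta\le1/100$ and to prove the theorem with $1+14\eta$ in place of $1+\eta$.

As the $C^2$ norms of $u_1$ and $u_2$ tend to zero, $\ba$ converges uniformly to the continuous positive tensor $\dot\F^{ij}(\theta,0)/\dot\F^{ss}(\theta,0)$. So there are a smooth positive tensor $\ba_*$ on $\Gamma$ and $\delta'\in(0,\delta)$ such that
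\begin{equation}\label{pinch}
(1-\eta)\ba_*\le\ba\le(1+\eta)\ba_*\qquad\text{whenever }\|u_1\|_{C^2(Z_R)},\ \|u_2\|_{C^2(Z_R)}\le\delta' .
\end{equation}
By Lemma \ref{l:reg}, every sufficiently large $R$ satisfies
\[
u\in\mathcal X_4,\qquad\|u\|_{C^4(Z_R)}<\delta',\qquad e^{-K/R^\beta}\ge1-\eta .
\]
Fix such an $R$. From now on, constants may also depend on $\Sigma$, $\eta$ and $R$, but not on $k$.

We first produce self-shrinking ends near $\Sigma$.

\begin{lem}[Exterior Dirichlet problem]\label{l:dir}
For every $\varphi$ in a small ball about $0$ in $C^5(\Gamma)$ there is $u_\varphi\in\M_R$ with $u_\varphi(s_0,\cdot)=u(s_0,\cdot)+\varphi$. The map $\varphi\mapsto u_\varphi$ is continuous into $C^4(Z_R)$, and $u_0=u$.
\end{lem}

\begin{proof}
By (\ref{hat}) and $\F\in C^3$, the map
\[
\tilde u\longmapsto\big(\F(\theta,J\tilde u)-m\tilde u_s,\ \tilde u(s_0,\cdot)\big)
\]
is $C^1$ from a neighborhood of $u$ in $\mathcal X_2$ to $\mathcal X_0\times C^{2,\gamma}(\Gamma)$. Its derivative at $u$ is $g\mapsto(\Lop g,g(s_0,\cdot))$, where $\Lop$ is the operator (\ref{lin}) for $u_1=u_2=u$. This derivative is injective by (\ref{max}).

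To see that it is onto, let $(h,\varphi)\in\mathcal X_0\times C^{2,\gamma}(\Gamma)$. Solve $\Lop g=h$ on $[s_0,S]\times\Gamma$ with $g=\varphi$ at $s_0$ and $g=0$ at $S$. This is possible by the Fredholm alternative and the maximum principle in the proof of Lemma \ref{l:max}. The barrier $\chi$ bounds the solutions independently of $S$. By elliptic Schauder estimates, a subsequence converges as $S\to\infty$ to a bounded solution $g\in C^{2,\gamma}_{\rm loc}(Z_R)$. The function $\hat g$ solves a uniformly parabolic equation on $Q_2$ with H\"older coefficients and right-hand side. The interior parabolic Schauder estimate then gives $g\in\mathcal X_2$.

The inverse function theorem now yields solutions $u_\varphi\in\mathcal X_2$ of (\ref{pde}) which depend continuously on small $\varphi\in C^{2,\gamma}(\Gamma)$. Suppose that $\varphi$ is small in $C^5$. Apply Schauder estimates to the differentiated equation, up to the boundary $s=s_0$ for the elliptic equation and in the interior of $Q_2$ for the parabolic one. They show that $u_\varphi$ is bounded in $\mathcal X_4$. By interpolation, $\varphi\mapsto u_\varphi$ is continuous into $C^4(Z_R)$. In particular $u_\varphi\in\M_R$ for small $\varphi$.
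\end{proof}

Let $\Hk_k$ be the span of the eigenfunctions of $-\nabla_i(\ba_*^{ij}\nabla_j\,\cdot\,)$ on $\Gamma$ with eigenvalue at most $k^2$. For large $k$, define $s_1>s_0$ and $k_\pm$ by
\[
m(s_1)=\frac k{\log k},\qquad k_\pm=(1\pm5\eta)k .
\]
The next lemma shows that the absence of low frequencies at $s_1$ determines the sign of the monotone quantity.

\begin{lem}\label{l:sign}
The following holds for all large $k$. If $u_1,u_2\in\M_R$ have $C^2$ norm at most $\delta'$ and $w(s_1,\cdot)$ is orthogonal to $\Hk_k$, then $Y_{k_-}(s_1)\le0$.
\end{lem}

\begin{proof}
Introduce
\[
E=\|w'\|^2+\ba[w],\qquad I=\int_\Gamma\big(m\mu\,w^2-2ww'\big).
\]
By (\ref{diff}), (\ref{normal}) and (\ref{coef}),
\[
I'=\beta\int_\Gamma m\mu\,w^2-2E+O\big(\|w\|^2+\|w\|E^{1/2}\big)=\beta I-2E+O\big(\|w\|^2+\|w\|E^{1/2}\big).
\]
Let $\psi=m^{-1}e^{K_1/m}$, with $K_1$ to be chosen. Where $m\ge K_1$, we have $\psi'/\psi=-\beta-\beta K_1/m\ge-2\beta$ and
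\[
-\frac{K_1}mI\le-K_1\mu_0\|w\|^2+2\|w\|E^{1/2}.
\]
So if $K_1$ is large in terms of $\eta$, then $(\psi I)'\le-2(1-\eta)\psi E$ there. For large $k$ this region contains $[s_1,\infty)$. Since $\liminf_{s\to\infty}\psi I\ge\mu_0\|w^\infty\|^2$, integration gives
\begin{equation}\label{flux}
\psi(s_1)I(s_1)\ge\mu_0\|w^\infty\|^2+2(1-\eta)\int_{s_1}^\infty\psi E\,ds .
\end{equation}

Let $w^\perp$ be the component of $w$ orthogonal to $\Hk_k$. By (\ref{pinch}) and $|w'-w_s|\le C|\nabla w|/m$, for large $k$ and $s\ge s_1$ we have
\[
E\ge(1-2\eta)\big(\|w_s^\perp\|^2+k^2\|w^\perp\|^2\big).
\]
Put $\bar k=k-2\beta$, so that $k^2-\bar k^2\ge2\beta\bar k$. Then
\[
\psi\big(\|w_s^\perp\|^2+k^2\|w^\perp\|^2\big)\ge\bar k\,\psi\Big(-\frac d{ds}\|w^\perp\|^2+2\beta\|w^\perp\|^2\Big)\ge-\bar k\,\frac d{ds}\big(\psi\|w^\perp\|^2\big).
\]
We have $w^\perp=w$ at $s_1$, and $\psi\|w^\perp\|^2\to0$ at infinity. Hence (\ref{flux}) yields, for large $k$,
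\begin{equation}\label{flux2}
I(s_1)\ge2(1-4\eta)k\,\|w(s_1)\|^2,\qquad\|w^\infty\|^2\le CI(s_1).
\end{equation}

On the other hand, expanding the definition of $y_\kappa$ gives, for any $\kappa\ge1$,
\begin{equation}\label{expand}
e^{-2\phi_\kappa}y_\kappa=\|w'\|^2-\ba[w]-p_\kappa I+2\int_\Gamma V_\kappa w^2 .
\end{equation}
Take $\kappa=1$. By (\ref{ends}), (\ref{phi}) and (\ref{flux2}), the left side at $s_1$ is at most $C\|w^\infty\|^2\le CI(s_1)$. As $p_1\le1$ and $V_1\ge0$, we conclude that $\|w'\|^2-\ba[w]\le CI$ at $s_1$.

Now take $\kappa=k_-$. Since $m(s_1)\to\infty$ and $m(s_1)=o(k)$, at $s_1$ we have $p_{k_-}=(1+o(1))k_-$ and $V_{k_-}=(1+o(1))k_-^2$ as $k\to\infty$. By (\ref{expand}) and (\ref{flux2}), at $s_1$,
\[
e^{-2\phi_{k_-}}y_{k_-}\le-(p_{k_-}-C)I+2\int_\Gamma V_{k_-}w^2\le-2k_-\big((1-4\eta)k-k_--o(k)\big)\|w\|^2 .
\]
This is nonpositive for large $k$, because $(1-4\eta)k-k_-=\eta k$.
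\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}]
Let
\[
\ell=\log\frac1\eps,\qquad k=(1+7\eta)\frac{\beta\ell}{\log\ell},
\]
and let $o(1)$ refer to $\eps\to0$, uniformly in $r$.

\emph{Step 1: the two ends.} Weyl's law gives $\dim\Hk_k\sim c\,k^{n-1}$ with $c>0$. As $n\ge2$, it follows that $\dim\Hk_{(1+\eta)k}>\dim\Hk_k$ for large $k$. Consider the sphere
\[
\mathcal S=\{\varphi\in\Hk_{(1+\eta)k}:\ \|\varphi\|=k^{-n-6}\}.
\]
By elliptic estimates and the Sobolev embedding, $\|\varphi\|_{C^5}\le Ck^{n+5}\|\varphi\|\le C/k$ on $\mathcal S$. So Lemma \ref{l:dir} applies, and $u_\varphi\to u$ in $C^4(Z_R)$, uniformly on $\mathcal S$, as $k\to\infty$. In particular, (\ref{pinch}) holds for any two of these solutions when $k$ is large.

The map which sends $\varphi\in\mathcal S$ to the orthogonal projection of $(u_\varphi-u_{-\varphi})(s_1,\cdot)$ onto $\Hk_k$ is continuous and odd. By the Borsuk--Ulam theorem, it vanishes at some $\varphi$. Take $u_1=u_{-\varphi}$ and $u_2=u_\varphi$. Then
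\[
w(s_0,\cdot)=2\varphi,\qquad w(s_1,\cdot)\perp\Hk_k .
\]

\emph{Step 2: the cones are close.} By Lemma \ref{l:sign}, (\ref{mono}) and (\ref{ends}),
\[
\int_{s_0}^{s_1}m^{-1}e^{2\phi_{k_-}}\|w\|^2\,ds\le C .
\]
Apply (\ref{point}) with parameter $k_-$ at $s=s_1-1/k_-$. Using (\ref{phi}) and $\beta(s_1-s_0)=(1-o(1))\log\ell$, we get
\begin{align*}
-\log\sup_\Gamma|w^\infty|&\ge(1-\eta)k_-(s_1-s_0)-\frac k{\log k}-C\log k\\
&=\big((1-\eta)(1-5\eta)(1+7\eta)-o(1)\big)\ell .
\end{align*}
For $\eta\le1/100$ the product on the right exceeds one. Hence $\sup_\Gamma|w^\infty|\le\eps$ when $\eps$ is small.

\emph{Step 3: the ends are not too close.} At $s_0$ we have $V_{k_+}\ge(1-\eta)^2k_+^2$ by (\ref{V}). Also $\ba[w]\le(1+\eta)^3k^2\|w\|^2$ there, by (\ref{pinch}) and $\varphi\in\Hk_{(1+\eta)k}$. Since $(1-\eta)^2(1+5\eta)^2-(1+\eta)^3\ge3\eta$, it follows that $y_{k_+}(s_0)\ge3\eta k^2\|2\varphi\|^2$. By monotonicity, for large $k$,
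\begin{equation}\label{low}
Y_{k_+}(s)\ge k^{-2n-12}\qquad\text{for all }s\ge s_0 .
\end{equation}
Note also that $k_+\le(1+13\eta)\beta\ell/\log\ell$.

Suppose first that $r\ge2R$ and $r^\beta\le k/2$. Put $s=\log r+1/k$. By (\ref{V}), (\ref{phi}) and (\ref{loc}),
\[
Y_{k_+}(s)\le Ce^{2\phi_{k_+}(s)}\sup_{\{s\}\times\Gamma}\big(|Dw|^2+k^2w^2\big)\le Ck^2\Big(\frac rR\Big)^{2k_+}d_r^2 .
\]
In this range $\vartheta=\beta\log(r/R)/\log\ell\ge\beta\log2/\log\ell$. So (\ref{low}) gives
\[
\log\frac1{d_r}\le k_+\log\frac rR+C\log k\le(1+13\eta+o(1))\,\ell\,\vartheta .
\]

Suppose next that $r^\beta>k/2$. Then $\vartheta=1-o(1)$. Since $d_r\ge\|w^\infty\|$, it follows from (\ref{low}), (\ref{ends}) and (\ref{phi}) that
\[
\log\frac1{d_r}\le\frac{k_+}\beta(1+\log k_+)+C\log k\le(1+13\eta+o(1))\,\ell\,\vartheta .
\]
In both cases $d_r\ge\eps^{(1+14\eta)\vartheta}$ for small $\eps$, as required.
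\end{proof}

\end{document}
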